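\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\let\phi=\varphi

\begin{document}
\title{Sharp Tail Bounds for Simple Tabulation Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simple tabulation hashes a key of $c$ characters to the xor of $c$ random table entries. P\v{a}tra\c{s}cu and Thorup showed that the load of a bin obeys Chernoff-type bounds. Their bounds, and the later extensions, lose a large factor in the exponent, and they deteriorate when the keys greatly outnumber the bins.

We determine the exponent. Suppose the standard Chernoff bound for a deviation is $e^{-I}$. With simple tabulation into $m$ bins, the worst-case exponent is $(1\pm o(1))\min_j (j\ln m+I/D_j)$, where $D_j$ is the largest volume of a $(c-1)$-dimensional integer box with sides summing to $j+c-1$. This holds for any number of keys and all relative deviations up to $m^{o(1)}$, with no added error probability. In particular, we get the Chernoff exponent of truly random hashing down to probability $m^{-2}$, and no further.

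We also reduce the minwise bias on $n$ keys from $\widetilde O(n^{-1/c})$ to $O(n^{-1/2})$, which is optimal for every $c\ge3$.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The dimensions of a randomized data structure are usually calculated for a truly random hash function. When a practical function is substituted, we would like to know whether the calculation still stands. For running times, an answer up to constant factors may be enough. For the capacity of a bucket or the width of a confidence interval, the constant is the quantity of interest.

We study this question for simple tabulation \cite{Zob70}. A key $x=(x_1,\dots,x_c)\in\Sigma^c$ is hashed to
\[ h(x)=T_1[x_1]\oplus\cdots\oplus T_c[x_c], \]
where the tables $T_i$ hold independent random bit strings. The number of bins $m$ is a power of two, and $c\ge2$ is a constant.

\paragraph{Known concentration bounds.}
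Hash $n$ keys, and let $X$ be the load of a bin, with mean $\mu=n/m$. For $\delta>0$ let $P_\delta=\Pr[X\ge(1+\delta)\mu]$, and for $-1\le\delta<0$ let $P_\delta=\Pr[X\le(1+\delta)\mu]$. For truly random hashing, the Chernoff bound reads
\[ P_\delta\le e^{-I},\qquad\text{where } I=\mu\,\cC(\delta)\text{ and }\cC(\delta)=(1+\delta)\ln(1+\delta)-\delta. \]

For simple tabulation, P\v{a}tra\c{s}cu and Thorup \cite[Theorem 1]{PT12} proved $P_\delta\le e^{-I/d}+m^{-\gamma}$ for any constant $\gamma$, provided that $m\ge n^{1-1/(2c)}$. Their proof gives $d=\min\{(2c(3+\gamma))^c,2^{2c(3+\gamma)}\}$, which exceeds two million for $c=4$ and $\gamma=2$. For fewer bins, they bounded the deviation by $O(\sqrt\mu\log^c n)$ with high probability. Aamand et al.~\cite{AKKRT20} lifted the condition on $m$, obtaining $P_\delta\le O(e^{-\Omega(I)})+n/m^\gamma$.

The strongest previous result is due to Houen and Thorup \cite{HT22}. They bound the $p$-th moment of the load as if the keys were hashed truly randomly in clumps of size
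\[ O\!\left(c\cdot\frac{\max\{p,\ \log m+\log n\}}{\log m}\right)^{c-1}. \]
This covers the whole tail, and it is tight up to factors depending on $c$ when $n=m^{O(1)}$. It leaves open what those factors are, and whether the dependence on $n$ is real.

Some results with good constants are known in neighboring settings. Aamand and Thorup \cite{AT19} showed that simple tabulation leaves a bin non-empty with asymptotically the right probability. Chernoff bounds with small explicit constants have been proved for the more elaborate tornado tabulation \cite{BBKHT23,ABHKT24}.

\subsection{Our results}

\paragraph{Chernoff bounds.}
There is a well-known way for simple tabulation to go wrong; versions of it appear in \cite{DKRT15,AT19,HT22}. Take the key set $[a_1]\times\cdots\times[a_{c-1}]\times[n']$, and let $j=\sum_i(a_i-1)$. With probability $m^{-j}$, each of the first $c-1$ tables is constant on the characters in use. The keys then move in clumps of size $\prod_i a_i$, which divides the Chernoff exponent by the same amount. This suggests defining, for integers $j\ge0$,
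\[ D_j=\max\Big\{a_1\cdots a_{c-1}\ :\ a_i\in\{1,2,\dots\},\ \textstyle\sum_i(a_i-1)\le j\Big\} \]
and
\begin{equation}\label{eq:Lambda}
\Lambda=\min_{j\ge0}\Big(j\ln m+\frac{I}{D_j}\Big).
\end{equation}
Our main theorem says that no set of keys behaves worse than these boxes.

\begin{theorem}\label{thm:main}
Hash any set of $n$ keys into $m\ge2$ bins by simple tabulation. Let $X$ be the load of a bin, which may be chosen as a function of the hash code of an additional query key. For all $n$, $m$ and $\delta$,
\begin{equation}\label{eq:coarse}
P_\delta\le 2e^{-\Omega(\Lambda)},
\end{equation}
where the hidden constant depends only on $c$. Moreover, for every $\eps>0$ there are $\eta>0$ and $m_0$, depending only on $\eps$ and $c$, such that for all $n$, all $m\ge m_0$ and all $\delta\le m^\eta$,
\begin{equation}\label{eq:sharp}
P_\delta\le 2e^{-(1-\eps)\Lambda}.
\end{equation}
\end{theorem}

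\begin{theorem}\label{thm:lower}
Let $n,m,\delta$ vary so that $m\to\infty$, $\delta\le m^{o(1)}$ and $\mu\min\{|\delta|,\delta^2\}\to\infty$. There are sets of $n$ keys, over an alphabet of size $n$, for which a fixed bin has $P_\delta\ge e^{-(1+o(1))\Lambda}$.
\end{theorem}

Since $D_0=1$ and $D_1=2$, we have $\Lambda=I$ exactly when $I\le2\ln m$. Thus simple tabulation matches the truly random Chernoff exponent down to probability $m^{-2}$, whatever the number of characters. Beyond that point $\Lambda$ is concave and piecewise linear in $I$. It is asymptotic to $c\,(I\ln^{c-1}m)^{1/c}$ when $I/\ln m\to\infty$.

To compare with \cite{PT12}, note that concavity gives $\Lambda\ge\min\{I/d,\ \gamma\ln m\}$ for $d=\max_{j<\gamma}(1-j/\gamma)D_j$. This value of $d$ is $1$ for $\gamma\le2$, it is $4/3$ for $\gamma=3$, and it is at most $2$ for $\gamma=4$. To compare with \cite{HT22}, note that $\Lambda$ depends on $n$ only through $I$. The coarse bound \eqref{eq:coarse} follows from their work when $n=m^{O(1)}$, and it removes their $\log n$ term for larger $n$. The sharp bound \eqref{eq:sharp} is new already for $n=m$.

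The sharp bound is asymptotic, and our $m_0$ is far above practical sizes. We also treat only unweighted keys in a bin, whereas \cite{AKKRT20,HT22} allow weights and more general sums. Some restriction on $\delta$ in \eqref{eq:sharp} is necessary, as shown at the end of \S\ref{sec:lower}.

\paragraph{Maximum load.}
Probability $m^{-2}$ is small enough for a union bound over the bins, so \eqref{eq:sharp} immediately gives the following.

\begin{corollary}
Let $m\to\infty$ and $n\ge m^{1-o(1)}$, and fix $\gamma\in(0,1]$. Define $t>0$ by $\mu\,\cC(t/\mu)=(1+\gamma)\ln m$. With probability $1-m^{-\gamma+o(1)}$, every bin gets fewer than $\mu+t$ keys.
\end{corollary}

Letting $\gamma$ tend to zero slowly, we find that with probability $1-o(1)$ the maximum load for $n=m$ is at most $(1+o(1))\ln n/\ln\ln n$. For $\mu=\omega(\log m)$ it is at most $\mu+(1+o(1))\sqrt{2\mu\ln m}$, no matter how large $n$ is. Both are the values for truly random hashing \cite{RS98}.

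\paragraph{Minwise independence.}
For a set $S$ of $n$ keys and $q\notin S$, the bias is the relative error in $\Pr[h(q)<\min h(S)]$ compared to $\frac1{n+1}$. The bound of \cite{PT12} is $O(n^{-1/c}\log^2 n)$, and this is still the bound quoted in recent work \cite{CHLW26}. Twisted tabulation achieves $\widetilde O(1/|\Sigma|)$ \cite{DT14}. We show that for simple tabulation the right exponent does not decay with $c$.

\begin{theorem}\label{thm:minwise}
Let $\tau$ be the number of triples $\{x,y,z\}\subseteq S$ such that, in each position, every character occurs an even number of times among $q,x,y,z$. For every constant $\eps>0$ and all large $n$,
\[ \Pr[h(q)<\min h(S)]=\frac1{n+1}\Big(1-\Theta(\tau/n^2)\pm O(n^{-1+\eps})\Big). \]
The bias is always $O(n^{-1/2})$. For each $c\ge3$ there are sets with bias $\Omega(n^{-1/2})$, while for $c=2$ the bias is $O(n^{-1+\eps})$.
\end{theorem}

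\paragraph{Techniques.}
We follow \cite{PT12} in revealing the table entries one at a time, so that keys are placed in groups. The link between the variance of this process and collisions inside groups comes from \cite{AKKRT20}, and the view of the load as a sum of low-degree chaoses comes from \cite{HT22}. In these analyses, the loss arises from charging for the worst clustering that can plausibly occur.

We instead locate the source of the clustering. A small number of characters are \emph{heavy}, meaning that they occur in a noticeable fraction of the keys. We show that the other characters almost never cause a significant excess of collisions. The heavy characters span a small box, in which each step of clustering costs a factor of nearly $m$ in probability. Revealing them first makes the two costs in \eqref{eq:Lambda} add up. The split is in the spirit of regularity lemmas for polynomials \cite{DSTW10}.

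\paragraph{Notation.}
As in \cite{PT12}, a key is identified with its set of $c$ \emph{position-characters} $(i,x_i)$, and $h(i,a)=T_i[a]$. We call position-characters just characters, and extend $h$ to sets of them by xor. The key set is $S$, the query is $q\notin S$, and the bin of interest is $y_0$, a function of $h(q)$. A fixed bin is the special case of a constant function. We write $\deg(\alpha)$ for the number of keys of $S$ that contain $\alpha$.

Given an ordering of the characters, the \emph{group} $G_\alpha$ consists of the keys whose last character is $\alpha$. We put
\[ \mu_\alpha=|G_\alpha|/m,\qquad F_\alpha(y)=\big|\{x\in G_\alpha: h(x\setminus\{\alpha\})=y\}\big|. \]
The function $F_\alpha$ is known before $h(\alpha)$ is revealed. The group contributes $F_\alpha(y\oplus h(\alpha))$ keys to bin $y$, with conditional mean $\mu_\alpha$.

Finally, $L=\ln m$, $\phi(z)=e^z-1-z$, $\|Y\|_p=\E[|Y|^p]^{1/p}$, and $[\cdot]$ around a statement denotes its indicator.

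\section{Concentration Bounds}

This section proves Theorem~\ref{thm:main}. We begin with standard tools and two estimates in which constants do not matter. The sharp bound is proved in \S\ref{sec:param}--\S\ref{sec:combine}, and the remaining cases of \eqref{eq:coarse} in \S\ref{sec:rest}.

\subsection{Tools}

\begin{fact}[Hypercontractivity, {\cite[Theorem 9.21]{OD14}}]\label{fact:hyper}
If $Q$ is a polynomial of degree at most $k$ in independent uniform signs and $p\ge2$, then $\|Q\|_p\le(p-1)^{k/2}\|Q\|_2$.
\end{fact}

\begin{fact}[Pinelis, {\cite[Theorem 4.1]{Pin94}}]\label{fact:ros}
Let $d_1,d_2,\dots$ be martingale differences, and let $V$ be the sum of their conditional variances. For $p\ge2$, with an absolute constant,
\[ \Big\|\sum_k d_k\Big\|_p=O\Big(\sqrt{p\,\|V\|_{p/2}}+p\,\big\|\max_k|d_k|\big\|_p\Big). \]
\end{fact}

We always bound the last norm by $(\sum_k\|d_k\|_p^p)^{1/p}$. Such sums are handled by observing that
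\begin{equation}\label{eq:spread}
0\le w_k\le\theta w\ \text{ and }\ \sum_k w_k\le Cw
\quad\Longrightarrow\quad
\Big(\sum_k w_k^{p/2}\Big)^{1/p}\le\sqrt{\theta w}\,(C/\theta)^{1/p}.
\end{equation}
We also use the Chernoff bound for variables $Y_k\in[0,M]$ whose means, conditioned on the past, are bounded by constants summing to $\nu$ (compare \cite[Appendix B]{PT12}):
\begin{equation}\label{eq:chernoff}
\Pr\Big[\sum_k Y_k\ge t\Big]\le(e\nu/t)^{t/M}\qquad\text{for }t\ge\nu.
\end{equation}

Polynomials enter through the $m-1$ nontrivial parity functions $\chi$ from hash codes to $\{\pm1\}$. These are orthonormal, have mean zero, and satisfy
\begin{equation}\label{eq:fourier}
[y=y']-\frac1m=\frac1m\sum_\chi\chi(y)\chi(y').
\end{equation}
For each fixed $\chi$, the values $\chi(h(\alpha))$ are independent uniform signs, and $\chi(h(x))=\prod_{\alpha\in x}\chi(h(\alpha))$.

The next lemma is from \cite{PT12}.

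\begin{lemma}\label{lem:order}
For any $n$ keys with $b\ge1$ characters each, some ordering makes all groups have size at most $n^{1-1/b}$.
\end{lemma}
\begin{proof}
Some position has at least $n^{1/b}$ characters in use, and one of them lies in at most $n^{1-1/b}$ keys. Put that character last, delete its keys, and recurse.
\end{proof}

We record some elementary properties of $\cC$. We have $\cC(\delta)=\Theta(\min\{|\delta|,\delta^2\}\ln(3+\delta))$ and $\cC(\delta)\le|\delta|\max\{1,\ln(1+\delta)\}$. Also,
\begin{equation}\label{eq:cont}
\cC(a\delta)/\cC(\delta)\to1\quad\text{as }a\to1,\text{ uniformly over }\delta\text{ with }\delta,a\delta\ge-1.
\end{equation}
Indeed, for $\delta>0$ the ratio lies between $a$ and $a^2$, and on $[-1,0]$ the function $\cC(\delta)/\delta^2$ is continuous and at least $1/2$.

\subsection{Two Coarse Bounds}

The first estimate extends the many-bins lemma of \cite{PT12}, which is the case $r=1$.

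\begin{lemma}\label{lem:sparse}
For all $b\ge0$, $a\in(0,1]$ and $\gamma\ge1$, there is $K=K(b,a,\gamma)\ge2$ with the following property. Let $r\ge1$, and hash at most $r^bm^{1-a}$ keys with $b$ characters each into $m\ge2$ bins. With probability at least $1-m^{-\gamma r}$, all loads are below $Kr^b$.
\end{lemma}
\begin{proof}
We use induction on $b$. For $b=0$ there is at most one key. For $b\ge1$, order the characters by Lemma~\ref{lem:order}. Each group has at most $r^{b-1}m^{1-a}$ keys, which vary in only $b-1$ positions. There are at most $r^bm\le m^{(b+1)r}$ non-empty groups. Let $K'=K(b-1,a,\gamma+b+2)$ and $M=K'r^{b-1}$. By induction, all values $F_\alpha(y)$ are below $M$, except with probability $m^{-(\gamma+1)r}$.

Discard the contribution of any group with $\max_yF_\alpha(y)\ge M$. This decision is made before $h(\alpha)$ is revealed. Apply \eqref{eq:chernoff} to what remains, with $\nu=r^bm^{-a}$, $t=Kr^b$ and $K=(\gamma+2)K'/a\ge e$. A given bin reaches $t$ with probability at most $m^{-(\gamma+2)r}$. Summing over the bins, the total failure probability is at most $2m^{-(\gamma+1)r}\le m^{-\gamma r}$.
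\end{proof}

\begin{lemma}\label{lem:moment}
Hash $n$ keys with $b\ge0$ characters each, and let $X$ be the load of a fixed bin. For $p\ge\max\{2,L\}$ we have $\|X-\mu\|_p=O\big(\sqrt{p^b\mu}+p^b\big)$, with a constant depending only on $b$.
\end{lemma}
\begin{proof}
This is trivial when $n\le p^b$, which includes $b=0$. Otherwise Lemma~\ref{lem:order} gives $\mu_\alpha\le\mu/p$. If the bin is $y$, then $X-\mu$ is the sum of the martingale differences $d_\alpha=F_\alpha(y\oplus h(\alpha))-\mu_\alpha$. By \eqref{eq:fourier}, the conditional variance of $d_\alpha$ is
\[ \frac1{m^2}\sum_\chi\Big(\sum_{x\in G_\alpha}\chi\big(h(x\setminus\{\alpha\})\big)\Big)^2. \]
Each inner sum is a polynomial of degree $b-1$ with second moment $|G_\alpha|$. Fact~\ref{fact:hyper} and the triangle inequality give $\|V\|_{p/2}\le p^{b-1}\mu$.

By induction, $\|d_\alpha\|_p=O\big(\sqrt{p^{b-1}\mu_\alpha}+p^{b-1}\big)$. There are at most $n$ non-empty groups, so \eqref{eq:spread} with $\theta=1/p$ yields
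\[ p\Big(\sum_\alpha\|d_\alpha\|_p^p\Big)^{1/p}=O\big(\sqrt{p^b\mu}+p^bn^{1/p}\big). \]
Finally, $n^{1/p}\le e\mu^{1/p}=e\,p^{b/p}(\mu/p^b)^{1/p}=O\big(1+\sqrt{\mu/p^b}\big)$. The lemma follows from Fact~\ref{fact:ros}.
\end{proof}

\subsection{Heavy and Light Characters}\label{sec:param}

Define
\[ s=\max\{1,(I/L)^{1/c}\},\qquad B=s^{c-1}. \]
Up to constants, these are the side length and the volume of the best box in \eqref{eq:Lambda}. We have
\begin{equation}\label{eq:scale}
I\le s^cL\ \text{ and }\ \Lambda\le csL;\qquad
\text{if }I\ge L/2,\text{ then }\ I\ge s^cL/2\ \text{ and }\ \Lambda\ge2^{-c}sL.
\end{equation}
For the upper bound on $\Lambda$, take all sides equal to $\lceil s\rceil$. For the lower bound, note that each $j$ has either $j\ge s$ or $D_j\le(2s)^{c-1}$.

We now start the proof of \eqref{eq:sharp}. We may assume $I\ge\ln2$, since the claim is otherwise trivial. Fix $\eps\in(0,1/4)$. We will obtain a relative loss in the exponent that tends to zero with $\eps$, which suffices. Our constants are
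\begin{gather*}
\kappa=\frac{\eps}{4c},\qquad \rho=(\eps/c)^{c-1},\qquad K_1=K(c,\tfrac34,c+1),\qquad K_2=K(c-1,\tfrac\kappa3,2c+3),\\
\eta=\min\Big\{\frac{\eps}{4K_1},\ \frac{\kappa\rho}{12K_2}\Big\}.
\end{gather*}
Until the end of \S\ref{sec:combine}, $m$ is large and $\delta\le m^\eta$. Hidden constants may depend on $c$ and $\eps$, and $o(\cdot)$ refers to $m\to\infty$, uniformly in $S$ and $\delta$. Put
\[ p=(c+1)sL,\qquad \theta=\frac1{s\,m^\kappa}. \]
By \eqref{eq:scale}, we can afford events of probability $e^{-p}$. Note that $m^{1/p}$ and $s^{1/p}$ are $O(1)$, and hence so is $\theta^{-1/p}$.

A character $\alpha$ is \emph{heavy} if $\alpha\in q$ or $\deg(\alpha)>\theta n$, and \emph{light} otherwise. The set $H_i$ of heavy characters in position $i$ has size at most $N=2sm^\kappa$, and
\begin{equation}\label{eq:N}
(N/s)^c\le m^{\eps/2}.
\end{equation}
From now on we use any ordering with the heavy characters first. Once they are revealed, the bin $y_0$ is known. Every light $\alpha$ has $|G_\alpha|\le\theta n$.

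Let $X_H$ be the number of keys in bin $y_0$ that consist of heavy characters only, and let $\mu_H$ be its mean. Then
\[ X-\mu=(X_H-\mu_H)+W,\qquad\text{where } W=\sum_{\alpha\text{ light}}\big(F_\alpha(y_0\oplus h(\alpha))-\mu_\alpha\big). \]
The first term is of lower order.

\begin{lemma}\label{lem:allheavy}
We have $|X_H-\mu_H|\le\eps|\delta|\mu$, except with probability $e^{-p}$ if $I\ge L/2$, and except with probability $m^{-3/4}$ if $I<L/2$.
\end{lemma}
\begin{proof}
Since $\max\{1,\ln(1+\delta)\}\le2\eta L$, we have $|\delta|\mu\ge I/(2\eta L)$. At most $N^c\le s^cm^{1/4}$ keys are entirely heavy.

If $I\ge L/2$, then $\eps|\delta|\mu\ge\eps s^c/(4\eta)\ge K_1s^c$. We have $\mu_H\le s^c$, and Lemma~\ref{lem:sparse} gives $X_H<K_1s^c$ except with probability $m^{-(c+1)s}=e^{-p}$.

If $I<L/2$, then $s=1$ and $\mu_H\le m^{-3/4}$. This is below $\eps|\delta|\mu=\Omega(1/L)$. By Markov's inequality, $X_H=0$ except with probability $\mu_H$.
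\end{proof}

\subsection{The Cost of Clustering}

For each position $i$, consider the box $\prod_{k\ne i}H_k$, hashed by its $c-1$ tables. Let $D^*$ be the largest load produced by any one of these $c$ boxes. The next lemma is where the numbers $D_j$ arise.

\begin{lemma}\label{lem:box}
For every integer $j$ with $1\le j\le(c+1)s$,
\[ \Pr\big[D^*>D_{j-1}+Bm^{-\kappa/3}\big]\le e^{O(s)}\,m^{-(1-\eps)j}. \]
\end{lemma}
\begin{proof}
By a union bound, it is enough to treat $H_1\times\cdots\times H_{c-1}$. Reveal one table at a time. Let $f_i(y)$ be the number of elements of $H_1\times\cdots\times H_i$ with hash code $y$, and let $M_i=\max_yf_i(y)$. Thus $f_0(y)=[y=0]$, $M_0=1$, and
\begin{equation}\label{eq:conv}
f_i(y)=\sum_{\alpha\in H_i}f_{i-1}(y\oplus h(\alpha)).
\end{equation}
Condition on the first $i-1$ tables, so that for each $y$ the terms of \eqref{eq:conv} are independent. Call a term \emph{large} if it exceeds $s^{i-1}m^{-\kappa}$. Let $a_i$ be the maximum over $y$ of the number of large terms, or $1$ if there are none.

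The total mass of $f_{i-1}$ is at most $N^{i-1}$, so at most $(N/s)^{i-1}m^\kappa$ of its values are large. By \eqref{eq:N}, the expected number of large terms for a given $y$ is at most $sm^{\eps/2-1}$. Hence, for integers $a\ge2$,
\[ \Pr[a_i\ge a\mid T_1,\dots,T_{i-1}]\le m\cdot\frac{(sm^{\eps/2-1})^a}{a!}\le e^s\,m^{-(1-\eps)(a-1)}. \]
The final bound holds trivially for $a=1$. If $\sum_i(a_i-1)\ge j$, then we can write $j=j_1+\dots+j_{c-1}$ with $0\le j_i\le a_i-1$. There are at most $(j+1)^{c-1}=e^{O(s)}$ ways to write $j$ as such a sum, so this event has probability at most $e^{O(s)}m^{-(1-\eps)j}$.

The terms of \eqref{eq:conv} that are not large have total mean at most $N^i/m\le s^im^{\eps/2-1}$. By \eqref{eq:chernoff}, their sum reaches $s^im^{-\kappa/2}$ with probability at most $\exp(-sm^{\kappa/2})$. Summed over $y$ and $i$, this is less than $e^{-p}\le m^{-j}$.

Outside these events, $M_i\le a_iM_{i-1}+s^im^{-\kappa/2}$ for all $i$, and $\sum_i(a_i-1)\le j-1$. In particular, each $a_i$ is $O(s)$. Unfolding the recurrence gives
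\[ M_{c-1}\le a_1\cdots a_{c-1}+O(s^{c-1}m^{-\kappa/2})\le D_{j-1}+Bm^{-\kappa/3}.\qedhere \]
\end{proof}

The \emph{light part} of a key is its set of light characters. Keys with the same non-empty light part $z$ belong to the same group, and
\begin{equation}\label{eq:clump}
\text{at most $D^*$ keys with light part $z$ share any one hash code.}
\end{equation}
To see this, drop one character of $z$ and replace the others by the corresponding characters of $q$. This maps the keys injectively into one of the $c$ boxes, and it shifts all their hash codes by the same value.

\subsection{Collisions Between Different Light Parts}

Call an ordered pair of keys a \emph{cross pair} if both lie in the same group $G_\alpha$, with $\alpha$ light, and their light parts differ. The excess of collisions among cross pairs is
\[ R=\sum_{\text{cross pairs }(x,x')}\Big([h(x)=h(x')]-\frac1m\Big). \]

\begin{lemma}\label{lem:cross}
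Except with probability $e^{-p}$, we have $|R|\le nBm^{-\kappa/3}$.
\end{lemma}
\begin{proof}
Introduce a sign variable $\xi_\beta$ for each character, write $\xi^A=\prod_{\beta\in A}\xi_\beta$, and let
\[ Q(\xi)=\sum_{\text{cross pairs }(x,x')}\xi^{x\triangle x'}. \]
By \eqref{eq:fourier}, $R=\frac1m\sum_\chi Q(\chi\circ h)$. Each monomial has degree at most $2c-2$ and contains a light variable. Sorting monomials by their last variable, we write $Q=\sum_{\beta\text{ light}}\xi_\beta Q_\beta$. Here $Q_\beta$ has degree at most $2c-3$ and involves only variables before $\beta$.

We first bound $\|Q_\beta\|_2$ for uniform signs. A monomial contains $\xi_\beta$ when exactly one of the two keys contains $\beta$, and any two such keys in a light group form a cross pair. These monomials therefore add up to $2\sum_\alpha U_\alpha U'_\alpha$, where
\[ U_\alpha=\sum_{x\in G_\alpha,\ \beta\in x}\xi^{x\setminus\{\alpha\}},\qquad
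U'_\alpha=\sum_{x\in G_\alpha,\ \beta\notin x}\xi^{x\setminus\{\alpha\}}. \]
The polynomial $\xi_\beta Q_\beta$ is an orthogonal projection of this sum. By Fact~\ref{fact:hyper} and Cauchy--Schwarz,
\[ \|Q_\beta\|_2\le2\sum_\alpha\|U_\alpha\|_4\|U'_\alpha\|_4\le2\cdot3^{c-1}\sum_\alpha\|U_\alpha\|_2\|U'_\alpha\|_2=O\big(\sqrt{n\deg(\beta)}\big). \]
A second use of Fact~\ref{fact:hyper} gives $\|Q_\beta\|_p^2=O(p^{2c-3}n\deg(\beta))$.

Now $R$ is the sum of the martingale differences $d_\beta=\frac1m\sum_\chi\chi(h(\beta))\,Q_\beta(\chi\circ h)$. By orthonormality, the conditional variance of $d_\beta$ is $m^{-2}\sum_\chi Q_\beta(\chi\circ h)^2$. Since $\sum_\beta\deg(\beta)\le cn$, we get $\|V\|_{p/2}=O(p^{2c-3}n^2/m)$. Moreover $\|d_\beta\|_p\le\|Q_\beta\|_p$, and $\deg(\beta)\le\theta n$ because $\beta$ is light. So \eqref{eq:spread} gives $(\sum_\beta\|d_\beta\|_p^p)^{1/p}=O(p^{c-3/2}n\sqrt\theta)$. By Fact~\ref{fact:ros},
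\[ \|R\|_p=O\Big(np^{c-1}\big(m^{-1/2}+\sqrt{p\theta}\big)\Big)=O\big(nBL^cm^{-\kappa/2}\big). \]
The lemma follows, since $\Pr[|R|>e\|R\|_p]\le e^{-p}$.
\end{proof}

\subsection{Chernoff Bounds for the Light Groups}

For real $\lambda$, define
\[ \Psi(\lambda)=\sum_{\alpha\text{ light}}\ln\Big(\frac1m\sum_ye^{\lambda(F_\alpha(y)-\mu_\alpha)}\Big). \]
Both $F_\alpha$ and $y_0$ are known before $h(\alpha)$ is revealed. Taking expectations one character at a time, from last to first, we get
\begin{equation}\label{eq:mart}
\E\big[e^{\lambda W-\Psi(\lambda)}\ \big|\ \text{heavy hash codes}\big]=1.
\end{equation}
Put $\delta'=(1-\eps)\delta$ and $u=\ln(1+\delta')$. We show that $\Psi$ is essentially no larger than it would be for independent clumps of size $D$.

\begin{lemma}\label{lem:psi}
Except with probability $2e^{-p}$, the following holds simultaneously for all $D\ge\max\{D^*,\rho B\}$:
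\[ \Psi(u/D)\le\frac{\mu\,\phi(u)+o(I)}{D}. \]
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{lem:cross}, and write $\lambda=u/D$. Sums and maxima over $\alpha$ range over light characters with non-empty groups.

\medskip\noindent{\bf Case 1: $|\delta|\le m^{-\kappa/4}$.}
Here $\delta^2\mu=\Theta(I)=O(s^cL)$ and $|\lambda|=O(|\delta|/B)$. Let $M=\max_{\alpha,y}|F_\alpha(y)-\mu_\alpha|$. Bound $M^p$ by the sum over all $\alpha$ and $y$, and apply Lemma~\ref{lem:moment} with $b=c-1$ to each term. By \eqref{eq:spread} and $m^{1/p}=O(1)$,
\[ \|M\|_p=O\big(\sqrt{p^{c-1}\theta\mu}+p^{c-1}\mu^{1/p}\big). \]
Since $p\ge4$, we have $\mu^{1/p}=O(|\delta|^{-2/p})=O(|\delta|^{-1/2})$. Substituting the values of $p$, $\theta$ and $B$,
\[ \frac{|\delta|}{B}\,\|M\|_p=O\big(L^{c/2}m^{-\kappa/2}+L^{c-1}|\delta|^{1/2}\big)=o(1). \]
Thus, except with probability $e^{-p}$, we have $|\lambda|M=o(1)$ for every admissible $D$. A variable $Y$ of mean zero satisfies $\ln\E[e^Y]\le\E[\phi(Y)]$, and $\phi(z)=(1+o(1))z^2/2$ for $z=o(1)$. Therefore
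\begin{align*}
\Psi(\lambda)&\le(1+o(1))\frac{\lambda^2}{2m}\sum_{\alpha,y}\big(F_\alpha(y)-\mu_\alpha\big)^2\\
&=(1+o(1))\frac{\lambda^2}{2m}\sum_\alpha\sum_{x,x'\in G_\alpha}\Big([h(x)=h(x')]-\frac1m\Big).
\end{align*}
By \eqref{eq:clump}, pairs with equal light parts contribute at most $Dn$ to the last sum. Cross pairs contribute $R=o(Dn)$. Hence $\Psi(\lambda)\le(1+o(1))\mu u^2/(2D)$. This proves the claim, because $u^2/2=(1+o(1))\phi(u)$ and $\mu u^2=O(I)$.

\medskip\noindent{\bf Case 2: $|\delta|>m^{-\kappa/4}$.}
Now $\mu=I/\cC(\delta)=O(s^cLm^{\kappa/2})$. It follows that $|G_\alpha|\le\theta n\le Bm^{1-\kappa/3}$, and that there are at most $n\le s^cm^2\le m^{(c+2)s}$ groups. Apply Lemma~\ref{lem:sparse} to each group, with $r=s$ and $b=c-1$. Except with probability $m^{-(c+1)s}=e^{-p}$, all values $F_\alpha(y)$ are at most $K_2B$.

If $v$ and $w$ have the same sign, then
\[ \phi(v+w)-\phi(v)-\phi(w)=(e^v-1)(e^w-1)\le vw\,e^{|v+w|}. \]
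Fix $\alpha$ and $y$, and split $F_\alpha(y)=\sum_zA_z$ according to the light part $z$. Repeated use of the last inequality gives
\[ \phi(\lambda F_\alpha(y))\le\sum_z\phi(\lambda A_z)+\frac{\lambda^2}2\,e^{|\lambda|K_2B}\sum_{z\ne z'}A_zA_{z'}. \]
By \eqref{eq:clump} we have $A_z\le D$, so convexity gives $\phi(\lambda A_z)\le A_z\phi(u)/D$. Summed over $\alpha$ and $y$, the products $A_zA_{z'}$ count the colliding cross pairs. Their number is at most $R+\sum_\alpha|G_\alpha|^2/m\le2nBm^{-\kappa/3}$. Using $\ln t\le t-1$ and $D\ge\rho B$, we obtain
\[ \Psi(\lambda)\le\frac1m\sum_{\alpha,y}\phi(\lambda F_\alpha(y))
\le\frac{\mu\,\phi(u)}D+\frac{\mu u^2}{\rho D}\,e^{|u|K_2/\rho}\,m^{-\kappa/3}. \]
Since $\eps\le1+\delta'\le1+m^\eta$, we have $|u|\le2\eta L$. The choice of $\eta$ then gives $e^{|u|K_2/\rho}\le m^{\kappa/6}$. Finally, $\mu u^2=O(I)$: for $\delta>0$ we have $\cC(\delta)=\int_0^{\ln(1+\delta)}te^t\,dt\ge u^2/2$, and for $\delta<0$ we have $|u|\le|\delta|/\eps$. So the second term is $o(I)/D$.
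\end{proof}

\subsection{Combining the Two Costs}\label{sec:combine}

Let $\mathcal B$ be the union of the exceptional events in Lemmas~\ref{lem:allheavy} and~\ref{lem:psi}. Let $\cE$ be the event that $\mathcal B$ does not occur, but the deviation measured by $P_\delta$ does.

Put $j_0=\lfloor\eps s\rfloor$ and $j_1=\lceil cs\rceil$. A box with all sides equal to $1+\lfloor j_0/(c-1)\rfloor\ge\eps s/c$ shows that $D_{j_0}\ge\rho B$. Let $J$ be the least $j\ge j_0$ with $D^*\le D_j+Bm^{-\kappa/3}$. It is determined by the heavy hash codes. By Lemma~\ref{lem:box},
\[ \Pr[J\ge j]\le e^{O(s)}m^{-(1-\eps)j}\qquad\text{for }j_0<j\le j_1. \]

Fix heavy hash codes with $J=j$. Take $D=D_j+Bm^{-\kappa/3}=(1+o(1))D_j$ and $\lambda=u/D$. On $\cE$ we have $W/(\delta'\mu)\ge1$. As $\lambda$ and $\delta'$ have the same sign, this means $\lambda W\ge\lambda\delta'\mu$. Since $u\delta'-\phi(u)=\cC(\delta')$, Lemma~\ref{lem:psi} shows that on $\cE$,
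\[ \lambda W-\Psi(\lambda)\ge\frac{\mu\,\cC(\delta')-o(I)}{D}\ge(1-\eps')\frac{I}{D_j}. \]
By \eqref{eq:cont}, we can take $\eps'\ge\eps$ to depend only on $\eps$ and to tend to zero with it. Markov's inequality and \eqref{eq:mart} now give $\Pr[\cE\mid J=j]\le e^{-(1-\eps')I/D_j}$. Summing over $j$,
\begin{equation}\label{eq:total}
P_\delta\le\Pr[\mathcal B]+e^{-(1-\eps')I/D_{j_0}}+e^{O(s)}\sum_{j_0<j<j_1}e^{-(1-\eps)jL-(1-\eps')I/D_j}+e^{O(s)}m^{-(1-\eps)j_1}.
\end{equation}

Suppose first that $I<L/2$. Then $s=1$, $j_0=0$ and $\Lambda=I$. The second term of \eqref{eq:total} is $e^{-(1-\eps')\Lambda}$. The others sum to $O(m^{-3/4})$, which is less than $m^{-1/2}\le e^{-\Lambda}$. Thus $P_\delta\le2e^{-(1-\eps')\Lambda}$.

Suppose instead that $I\ge L/2$. Then $\Pr[\mathcal B]\le3e^{-p}$. By \eqref{eq:Lambda} and \eqref{eq:scale}, each of $p$, $j_1L$ and $jL+I/D_j$ is at least $\Lambda$, and
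\[ I/D_{j_0}\ge\Lambda-\eps sL\ge(1-2^c\eps)\Lambda. \]
There are $O(s)$ terms in \eqref{eq:total}, and $s=o(\Lambda)$. Hence $P_\delta\le e^{-(1-\eps'-2^c\eps-o(1))\Lambda}$.

As $\eps'+2^c\eps$ can be made arbitrarily small, this proves \eqref{eq:sharp}.

\subsection{Few Bins and Extreme Deviations}\label{sec:rest}

It remains to prove \eqref{eq:coarse}. Take $\eta\le1$ and $m_0$ from \eqref{eq:sharp} with $\eps=1/2$, and let $K=K(c,\eta/2,1)$. Increase $m_0$ so that $m_0^{\eta/2}\ge K$. We may assume $1+\delta\le m$, since $X\le n$. Two cases are not covered by \eqref{eq:sharp}.

First, let $m\ge m_0$ and $\delta>m^\eta$. Put $t=(1+\delta)\mu$, so that $I\le tL$. If $t<K$, then $\Lambda\le KL$, and Markov's inequality gives $P_\delta\le m^{-\eta}=e^{-\Omega(\Lambda)}$. If $t\ge K$, let $r=(t/K)^{1/c}$. Then $n\le tm^{1-\eta}\le r^cm^{1-\eta/2}$, and Lemma~\ref{lem:sparse} gives $P_\delta\le m^{-r}$. This suffices, because $\Lambda\le csL=O(rL)$.

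Second, let $m<m_0$. Then $|\delta|=O(1)$, so $I=\Theta(\delta^2\mu)$, and both $\sqrt{I\mu}$ and $I$ are $O(|\delta|\mu)$. Take $p=aI^{1/c}$ for a small constant $a>0$. If $p<\max\{2,L\}$, then $\Lambda\le I=O(1)$ and there is nothing to prove. Otherwise $p=\Omega(\Lambda)$ by \eqref{eq:scale}, and Lemma~\ref{lem:moment} bounds the $p$-norm of the deviation in each bin by $|\delta|\mu/e$. A union bound over the bins gives $P_\delta\le\min\{1,m_0e^{-p}\}\le2e^{-\Omega(\Lambda)}$. Theorem~\ref{thm:main} is proved.

\section{A Matching Lower Bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by evaluating the example from the introduction. Let $j$ attain the minimum in \eqref{eq:Lambda}, and let $a_1,\dots,a_{c-1}$ attain $D=D_j$. Put $\nu=\mu/D$. We claim that
\begin{equation}\label{eq:nu}
\nu\min\{|\delta|,\delta^2\}\to\infty.
\end{equation}
For $j=0$ this is an assumption. For $j\ge1$, optimality gives $I/D_{j-1}\ge L+I/D_j$. Shortening one side of the box shows that $D_j\le2D_{j-1}$, so $\nu\,\cC(\delta)=I/D_j\ge L$. Since $\ln(3+\delta)=o(L)$, the claim follows. In particular, $D\le n$.

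Let $S$ consist of the first $n$ keys of $[a_1]\times\cdots\times[a_{c-1}]\times[\lceil n/D\rceil]$, sorted by their last character. With probability at least $m^{-j}$, each table $T_i$ with $i<c$ is constant on $[a_i]$. Condition on such tables. For $\delta>0$ we use $X\ge DZ$, where $Z$ is binomial with $n'=\lfloor n/D\rfloor$ trials and success probability $1/m$. For $\delta<0$ we use $X\le DZ$, with $n'=\lceil n/D\rceil$ trials. Let $\mathcal A$ be the event $Z\ge(1+\delta)\nu$ in the first case, and $Z\le(1+\delta)\nu$ in the second. It suffices to show $\Pr[\mathcal A]\ge e^{-(1+o(1))\nu\,\cC(\delta)}$.

This follows by the usual change of measure. Fix $\eps>0$, let $\delta'=\max\{-1,(1+\eps)\delta\}$, and change the success probability to $(1+\delta')/m$. Under the new measure, $\mathcal A$ has probability $1-o(1)$. This is immediate if $\delta'=-1$, and otherwise follows from Chebyshev's inequality and \eqref{eq:nu}. The relative entropy of the new measure with respect to the old is at most
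\[ n'\Big(\frac{\cC(\delta')}m+\frac{\delta'^2}{m(m-1)}\Big)=(1+o(1))\,\nu\,\cC(\delta'). \]
By the data processing inequality, it is at least $(1-o(1))\ln(1/\Pr[\mathcal A])-\ln2$. Letting $\eps\to0$ and using \eqref{eq:cont} completes the proof of Theorem~\ref{thm:lower}.

\paragraph{The restriction on $\delta$.}
The sharp bound cannot hold for all $\delta$. Let $q=(0,0)$ and $S=\{(0,1),(1,0),(1,1)\}$, padded with zeros if $c>2$. All three keys land in bin $h(q)$ with probability $m^{-2}$. Here $1+\delta=m$ and $I=(3-o(1))L$, so $\Lambda=(\frac52-o(1))L$.

\section{Minwise Independence}

We now prove Theorem~\ref{thm:minwise}. Hash codes are treated as infinite binary fractions. Truncating them to $3\log_2n$ bits changes the probability by at most $n^{-2}$.

The plan is to look at a bin that is large enough to be well concentrated, yet small enough that its keys are usually independent. Independence of the keys selected by a few hash bits is an idea from the analyses of mixed and tornado tabulation \cite{DKRT15,BBKHT23}. With simple tabulation it fails with noticeable probability, and we compute the effect of the most likely failure.

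Let $\sigma=\min\{\eps/5,\ 1/(20(c+1))\}$. Choose a power of two $m$ with $n^\sigma\le\mu=n/m<2n^\sigma$, and put $\zeta=\mu^4/n$. The first $\log_2m$ bits of a hash code select a bin. The remaining bits form an independent simple tabulation function $h'$.

Let $Y\subseteq S$ be the set of keys in the bin of $q$, and let $X=|Y|$. Call $Y$ \emph{typical} if $|X-\mu|\le\mu^{2/3}$. By \eqref{eq:coarse} and \eqref{eq:scale}, except with probability $\exp(-n^{\Omega(1)})$, the set $Y$ is typical and the lowest bin contains a key of $S$. The bin of $q$ is independent of $Y$, since xoring a constant into all of $T_1$ preserves $Y$. Therefore
\begin{equation}\label{eq:reduce}
\Pr[h(q)<\min h(S)]=\frac{\E[\pi(Y)]}m\pm e^{-n^{\Omega(1)}},\qquad\text{where }\pi(Y)=\Pr_{h'}[h'(q)<\min h'(Y)].
\end{equation}

\subsection{Dependencies in the Query's Bin}

Let $v(x)$ be the incidence vector over $\mathbb F_2$ of $x\setminus q$. These vectors are distinct and nonzero. We have $h(x)=h(q)\oplus g(v(x))$, where $g$ is the linear map that sends the character $(i,a)$ to $T_i[a]\oplus T_i[q_i]$. The map $g$ is uniformly random and independent of $h(q)$. So a set of keys whose vectors have rank $r$ lies in $Y$ with probability $m^{-r}$.

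A \emph{circuit} is a minimal set of keys whose vectors are linearly dependent. Circuits have size at least three, and those of size three are the $\tau$ triples of the theorem. We count circuits by an argument of Dahlgaard et al.~\cite{DKRT15}.

\begin{lemma}\label{lem:zero}
At most $k^{ck}n^{k/2}$ ordered $k$-tuples from $S$ have vectors summing to zero.
\end{lemma}
\begin{proof}
Let $A_1,\dots,A_{2t}$ be sets of keys with $b$ characters each. We claim that at most $((2t-1)!!)^b\prod_i|A_i|^{1/2}$ tuples in $A_1\times\cdots\times A_{2t}$ use every character an even number of times. This is clear for $b=0$. For $b\ge1$, the entries of such a tuple can be paired so that partners agree in the last position. Fix one of the $(2t-1)!!$ pairings, and let $A_i^a$ be the set of keys in $A_i$ that end in $a$. Apply induction for each choice of last characters, and sum over the choices. The sum factors over the pairs, and a pair $\{i,i'\}$ contributes $\sum_a(|A_i^a||A_{i'}^a|)^{1/2}\le(|A_i||A_{i'}|)^{1/2}$. This proves the claim.

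If $k$ is even, a zero-sum tuple uses every character an even number of times. If $k$ is odd, this holds after appending $q$. Apply the claim to $k$ copies of $S$, together with $\{q\}$ in the odd case.
\end{proof}

In particular, $\tau=O(n^{3/2})$. Let $\cE_0$ be the event that $Y$ is typical and has no circuit. Let $\cE_1$ be the event that $Y$ is typical and has exactly one circuit, which is a triple.

\begin{lemma}\label{lem:events}
We have $\Pr[\cE_0\cup\cE_1]=1-O(\zeta)$ and $\Pr[\cE_1]=\tau/m^2\pm O(\zeta)$.
\end{lemma}
\begin{proof}
A circuit of size $k$ has rank $k-1$. By Lemma~\ref{lem:zero}, the expected number of them in $Y$ is at most $m(k^c\mu/\sqrt n)^k$. For $k=4$ this is $O(\mu^3/n)$. For $5\le k\le2\mu$, the choice of $\sigma$ gives $k^c\mu/\sqrt n\le n^{-2/5}$, so these terms sum to $O(1/n)$. A typical $Y$ has no larger circuit.

Next consider two distinct triples. Each consists of the nonzero vectors of a plane. If they share a key, their union has rank three, and the other four vectors sum to zero. These four, in order, determine the pair, so there are $O(n^2)$ such pairs. If the triples are disjoint, their union has rank four. The expected number of pairs of triples in $Y$ is thus $O(n^2/m^3+\tau^2/m^4)=O(\zeta)$.

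This proves the first statement. The second follows by inclusion--exclusion, as the expected number of triples in $Y$ is $\tau/m^2$.
\end{proof}

\subsection{The Effect of One Triple}

\begin{lemma}\label{lem:pi}
On $\cE_0$ we have $\pi(Y)=\frac1{X+1}$. On $\cE_1$ we have $\pi(Y)=\frac1{X+1}-\Theta(\mu^{-3})$.
\end{lemma}
\begin{proof}
On $\cE_0$, the function $h'$ is truly random on $Y\cup\{q\}$. On $\cE_1$, condition on $h'(q)=t$. The triple gets hash codes $U$, $U'$ and $U\oplus U'\oplus t$, where $U$, $U'$ and the other $X-3$ hash codes are independent and uniform. Let $w(t)$ be the probability that all three codes of the triple are below $t$. They are pairwise independent, so none of them is below $t$ with probability $1-3t+3t^2-w(t)$. Hence
\[ \pi(Y)=\frac1{X+1}-\int_0^1(1-t)^{X-3}\big(w(t)-t^3\big)\,dt. \]
The term $t^3$ contributes $O(X^{-4})$ to the integral. Since $w(t)\le t^2$, the term $w(t)$ contributes $O(X^{-3})$.

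For a matching lower bound, take a power of two $a\in[1/X,2/X)$, and let $t\in[3a/2,2a)$. If $U<a$ and $a\le U'<3a/2$, then the leading bits of $U'$ and $t$ cancel, and all three codes are below $t$. So $w(t)\ge a^2/2$ on an interval of length $a/2$ on which $(1-t)^{X-3}=\Omega(1)$. This contributes $\Omega(X^{-3})$.
\end{proof}

\subsection{Averaging over the Load}

\begin{lemma}\label{lem:inverse}
Let $\Delta=\tau/(n^2\mu)+\zeta$. Then $\frac1m\E\big[\frac1{X+1}\big]=\frac{1\pm O(\Delta)}{n+1}$.
\end{lemma}
\begin{proof}
We first estimate the factorial moments $\E[(X)_k]$ for constant $k$. Let $N_k$ be the number of ordered $k$-tuples in $Y$ with linearly independent vectors. Since $i$ vectors span at most $2^i$ vectors, $S$ has $n^k(1-O(1/n))$ such tuples. Thus $\E[N_k]=\mu^k(1-O(1/n))$. The difference $(X)_k-N_k$ is zero on $\cE_0$ and $O(\mu^{k-3})$ on $\cE_1$. It is $O(\mu^k)$ for any typical $Y$, and never more than $n^k$. By Lemma~\ref{lem:events},
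\begin{equation}\label{eq:fact}
\E[(X)_k]/\mu^k=1\pm O(\Delta).
\end{equation}

Now put $Z=(X-\mu)/(1+\mu)$ and $\ell=\lceil3/\sigma\rceil$, and expand
\[ \frac{1+\mu}{1+X}=\sum_{i<\ell}(-Z)^i+\frac{(-Z)^\ell}{1+Z}. \]
The remainder is $O(\mu^{-\ell/3})=O(1/n)$ for typical $Y$, and is always $n^{O(1)}$ in absolute value. Its expectation is therefore $O(1/n)$. The sum is a linear combination of the variables $(X)_k/\mu^k$, $k<\ell$, with coefficients of size $O(1)$.

A binomial variable $X^*$ with parameters $n$ and $1/m$ satisfies \eqref{eq:fact} and the same remainder estimate. Hence $\E[\frac1{1+X}]$ and $\E[\frac1{1+X^*}]$ differ by $O(\Delta/\mu)$. The lemma follows from the identity
\[ \frac1m\,\E\Big[\frac1{1+X^*}\Big]=\frac{1-(1-1/m)^{n+1}}{n+1}.\qedhere \]
\end{proof}

By Lemmas~\ref{lem:events} and~\ref{lem:pi},
\[ \E[\pi(Y)]=\E\Big[\frac1{X+1}\Big]-\Theta\Big(\frac{\tau}{m^2\mu^3}\Big)\pm O(\zeta). \]
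Inserting this and Lemma~\ref{lem:inverse} into \eqref{eq:reduce}, we get
\[ (n+1)\Pr[h(q)<\min h(S)]=1-\Theta(\tau/n^2)\pm O\Big(\frac{\tau}{n^2\mu}+\mu\zeta\Big). \]
The first error term is absorbed by $\Theta(\tau/n^2)$, and the second is $\mu^5/n=O(n^{-1+\eps})$. This is the formula of Theorem~\ref{thm:minwise}. With $\tau=O(n^{3/2})$ and $\eps=1/4$, it bounds the bias by $O(n^{-1/2})$.

For $c=2$, a triple forms a rectangle with $q$ and is determined by the corner opposite to $q$. Hence $\tau\le n$, and the bias is $O(n^{-1+\eps})$.

For $c\ge3$, let $r=\lfloor\sqrt{n/3}\rfloor$ and let $q$ be the all-zero key. Include in $S$ the keys $(a,b,0)$, $(a,0,d)$ and $(0,b,d)$ for all $a,b,d\in\{1,\dots,r\}$, padded with zeros. Add arbitrary keys to reach size $n$. Then $\tau\ge r^3=\Omega(n^{3/2})$, so the bias is $\Omega(n^{-1/2})$. Theorem~\ref{thm:minwise} is proved.

\end{document}
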